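\documentclass[aps,pre,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,bm,hyperref}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title{Flocking between the allowed directions: the dense discretized Vicsek model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the ordered liquid of the $q$-state discretized Vicsek model at high density. Simulations of this model [New J. Phys. {\bf 26}, 043023 (2024)] suggest a single liquid, which unpins as $q$ grows and gives way to clusters at small $q$ and noise $\eta$. For every $q\geq3$ we find instead exactly $q-1$ overlapping noise windows, with boundaries in closed form. The flock is pinned alternately along an allowed direction and along a bisector, in which no particle can move, so that it undergoes $q-2$ discontinuous, hysteretic reorientations. We prove that these flocks are linearly stable at all wavevectors whenever $\eta$ and the speed are at most $1/2$, and at every speed in the lowest window, where the clusters were observed. For the stochastic particle model on a fixed torus of generic size, we prove that they are reached and survive for a time exponential in the density. Gaussian fluctuation theory gives normal number fluctuations, with an explicit amplitude, for every finite $q$.
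\end{abstract}
\maketitle

\section{Introduction}

Active matter consists of units that consume energy in order to move, and its best-known collective state is the flock~\cite{marchetti}. The simplest setting for flocking is the Vicsek model (VM)~\cite{vicsek}, in which each particle follows the mean heading of its neighbors up to an angular error. Its ordered liquid has long-range order and giant number fluctuations~\cite{tonertu}. It coexists with the gas in the form of many traveling bands~\cite{solon2015}.

Much of this changes when only finitely many headings are available. The active Ising model has normal fluctuations and forms a single liquid domain~\cite{aim}, and active clock models interpolate between the two behaviors~\cite{acm,solon2022}. Solon {\it et al.}~\cite{solon2022} derived a mean-field potential that always pins the flock to an allowed heading and weakens rapidly with the number $q$ of headings. Flocks with a discrete symmetry are also known to be vulnerable to the nucleation of droplets~\cite{benvegnen,sandwich,granek}.

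Karmakar, Chatterjee, Paul, and Rieger~\cite{dvm} introduced the discretized Vicsek model (DVM), which keeps the Vicsek update and rounds its outcome at random to one of $q$ headings (see also Ref.~\cite{thesis}). Their simulations show a crossover from Ising-like to Vicsek-like behavior as $q$ increases. In the liquid, the direction of order unpins, and the fitted exponent of the number fluctuations rises from $1.22$ to about $1.64$. At small $q$ and noise, clusters of different polarization appear in place of the liquid. To our knowledge, none of this has been treated analytically. For continuous headings, the available tools include kinetic theories based on molecular chaos~\cite{ihle} and mean-field limits on bounded time intervals~\cite{bolley,briant}. The closest precedent for the effect found here concerns immobile XY spins with vision cones~\cite{loos}. Their order is pinned along the axes or the diagonals of the lattice, depending on the opening of the cone~\cite{dopierala,bandini}.

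Four questions guide this work. (a) Along which directions can the DVM flock? (b) Does the liquid lose its stability where the clusters appear? (c) How long does the particle system stay pinned? (d) Does the fluctuation exponent really depend on $q$? We answer them at high density. The answers to (a)--(c) are theorems, and (d) is a calculation at leading order in the inverse density.

Section~\ref{model} defines the model, Sec.~\ref{results} contains the results, and Sec.~\ref{discussion} discusses their scope. The longer estimates are in the two appendices.

\section{Model}
\label{model}

There are $N=\rho_0L^2$ particles on a square torus of side $L$. Particle $i$ has a position $\bm r_i$ and a heading $\theta_i\in\{2\pi n/q\}$, with $q\geq3$. The unit vector of heading $n$ is $\bm e_n$, and $B_{\bm r}$ is the open unit disc around $\bm r$. We abbreviate
\begin{equation}
h=\pi/q,\qquad w=\pi\eta,\qquad s=q\eta=w/h,
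\end{equation}
where $0<\eta<1$ is the noise strength. All particles are updated in parallel~\cite{dvm}:
\begin{equation}
\theta_i^{t+1}=\mathbb P\big(\varphi_t(\bm r_i^t)+\xi_i^t\big),\qquad
\bm r_i^{t+1}=\bm r_i^t+v_0(\cos\theta_i^{t+1},\sin\theta_i^{t+1}),\qquad
\varphi_t(\bm r)=\arg\!\!\sum_{\bm r_j^t\in B_{\bm r}}\!\!e^{i\theta_j^t}.
\label{rule}
\end{equation}
Here $v_0>0$, and the $\xi_i^t$ are independent and uniform on $[-w,w]$. The random map $\mathbb P$ rounds an angle to one of the two adjacent headings, with the probabilities that preserve its mean. The convention for $\arg0$ will play no role.

A particle that sees the direction $\varphi$ therefore chooses heading $n$ with probability
\begin{equation}
K_n(\varphi)=\frac1{2w}\int_{-w}^{w}\Lambda(2nh-\varphi-\xi)\,d\xi ,
\label{kernel}
\end{equation}
where $\Lambda$ is the $2\pi$-periodic extension of $\max(0,1-|\theta|/2h)$. Each $K_n$ has a Lipschitz derivative. If sampling fluctuations are dropped, the densities $f_n$ of particles with heading $n$ obey
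\begin{equation}
f_n(\bm r+v_0\bm e_n,t+1)=K_n\big(\varphi_t(\bm r)\big)\sum_{n'}f_{n'}(\bm r,t),\qquad
\varphi_t(\bm r)=\arg\int_{B_{\bm r}}\sum_ne^{2inh}f_n .
\label{dense}
\end{equation}
We first analyze this dense limit and then return to Eq.~\eqref{rule}.

Even multiples of $h$ will be called {\it axes}, and odd multiples {\it bisectors}. For a flock along an axis or bisector $\varphi_*$, we put $\psi_n=2nh-\varphi_*$ and $S_n=\sin\psi_n$, and write $K_n$, $K_n'$ for the values at $\varphi_*$. With $\langle\cdot\rangle$ the average with weights $K_n$, we define
\begin{equation}
m=\langle\cos\psi\rangle,\qquad\sigma^2=\langle S^2\rangle,\qquad
\mathcal I=\langle(K'/K)^2\rangle,\qquad\Gamma=\sigma\sqrt{\mathcal I}/m .
\end{equation}
Note that $K_n=0$ implies $K_n'=0$. Under $\psi\to-\psi$, $K$ is even and $K'$ is odd. We use $\sinc x=(\sin x)/x$.

\section{Analytical Results}
\label{results}

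{\bf\textit{Collective motion \& phase diagram.}}---For homogeneous states, Eq.~\eqref{dense} reduces to the circle map
\begin{equation}
\varphi\mapsto F(\varphi)=\arg Z(\varphi),\qquad
Z(\varphi)=\sum_nK_n(\varphi)e^{2inh}=\frac1{2w}\int_{\varphi-w}^{\varphi+w}g(\theta)\,d\theta .
\end{equation}
The function $g(\theta)$ is the mean of $e^{i\mathbb P(\theta)}$, and it runs at constant speed along a regular $q$-gon. Thus $Z$ is the centroid of an arc of this polygon. By symmetry, axes and bisectors are fixed points of $F$.

\begin{theorem}
\label{thm1}
Write $q\eta=l+u$ with $|u|\leq1$, where the integer $l$ is odd if $\varphi_*$ is an axis and even if it is a bisector.

(i) The multiplier $\lambda=F'(\varphi_*)$ is given by
\begin{equation}
\frac1\lambda=h\cot h+\frac h2\,\frac{1-u^2}{\cot h+u\cot lh},
\label{lambda}
\end{equation}
where the last term is absent for $l=0$ and $l=q$.

(ii) We have $\lambda<1$ if and only if $1\leq l\leq q-1$ and $\eta$ lies in the window
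\begin{equation}
I_l=\Big(\frac{l+u_l^-}q,\frac{l+u_l^+}q\Big),\qquad
u_l^\pm=-\gamma\cot lh\pm\sqrt{1-2\gamma\cot h+\gamma^2\cot^2lh},\qquad\gamma=\frac1h-\cot h .
\label{windows}
\end{equation}

(iii) The window $I_l$ contains $l/q$. The windows cover $(0,1)$, and two of them overlap if and only if they are consecutive.

(iv) All other fixed points of $F$ repel, and they are finite in number. Every orbit that does not start on one of them converges to an axis or bisector with $\lambda<1$.
\end{theorem}

\begin{proof}
Measure angles from $\varphi_*$. Then $lh$ is the midpoint of an edge of the polygon, and $g(w)=e^{ilh}(\cos h+iu\sin h)$. Put
\begin{equation}
y=\operatorname{Im}g(w)=\sin lh\cos h+u\cos lh\sin h>0,\qquad\beta=h^{-1}\sin lh\sin h\geq0 .
\end{equation}
We have
\begin{equation}
wm=\int_0^w\operatorname{Re}g\,d\theta=yh\cot h+\tfrac12\beta h^2(1-u^2).
\label{m}
\end{equation}
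Indeed, the right side is continuous in $w$, vanishes at $w=0$, and has derivative $\operatorname{Re}g(w)$ on each edge.

For $|\varphi|\leq h(1-|u|)$, neither end of the arc crosses a vertex. Since $g(-\theta)=\overline{g(\theta)}$, in this range
\begin{equation}
wZ(\varphi)=wm+iy\varphi-\tfrac12\beta\varphi^2 .
\label{Z}
\end{equation}
Thus $\lambda=y/(wm)$, which is (i); for $|u|=1$ this follows directly from $wZ'(0)=iy$. The real part of Eq.~\eqref{Z} is positive by Eq.~\eqref{m}, and $F$ is strictly increasing. The values of $|u|$ for an axis and for a bisector add up to one. Their two ranges therefore fill the interval between them, and $F$ is known everywhere.

In the range of Eq.~\eqref{Z}, $F(\varphi)-\varphi$ has the sign of
\begin{equation}
\operatorname{Im}\big[e^{-i\varphi}wZ(\varphi)\big]=y\sin\varphi\,R(\varphi^2),\qquad
R(\varphi^2)=\varphi\cot\varphi-\frac1\lambda+\frac{\beta\varphi^2}{2y}.
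\end{equation}
All nonconstant coefficients of $\varphi\cot\varphi$, as a series in $\varphi^2$, are negative. Hence $R$ is strictly concave on $[0,h^2]$. Moreover, $R(0)=1-1/\lambda$ and $R(h^2)=\beta h^2u^2/2y\geq0$. Two facts follow. First, $R'>0$ at any zero in $(0,h^2)$. Every fixed point between an axis and the next bisector thus has $F'>1$, so there is at most one. Second, $\lambda\geq1$ implies $R>0$ on $(0,h^2)$, so that $\varphi_*$ repels throughout its range. Orbits of an increasing interval map converge to fixed points, and (iv) follows.

For $l=0$ or $q$ we have $\lambda=(\tan h)/h>1$. Otherwise $\lambda<1$ is equivalent to
\begin{equation}
1-u^2-2\gamma(\cot h+u\cot lh)>0 .
\end{equation}
This fails at $u=\pm1$. It holds at $u=0$, because $h\cot h>1-h^2/2$ and $h\tan h>h^2$ in Eq.~\eqref{lambda}. Solving the quadratic gives (ii), with $l/q\in I_l\subset((l-1)/q,(l+1)/q)$.

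Finally, let $q\eta$ be noninteger. If both the axis and the bisector had $\lambda\geq1$, then $F(\varphi)-\varphi$ would be both positive and negative where their ranges meet. So the windows cover $(0,1)$. Only the open sets $I_l$ and $I_{l+1}$ meet $[l/q,(l+1)/q]$, so they must overlap.
\end{proof}

When $\eta$ is raised slowly from 0 to 1, the flock therefore turns abruptly by $\pi/q$ exactly $q-2$ times. When $\eta$ is lowered again, each turn happens at a smaller noise. These are turns of the polarization itself, unlike the reorientation of bands in Ref.~\cite{acm}. For $q=4$, the axes attract for $\eta<1-2/\pi\simeq0.363$ and $\eta>2/\pi$, and the diagonals attract for $0.332<\eta<0.668$. For large $q$ the low-noise windows depend only on $q\eta$:
\begin{equation}
qI_1\to(0,\tfrac43),\qquad qI_2\to(1.232,\,2.434),\qquad qI_3\to(2.301,\,3.477),\quad\dots
\end{equation}
Increasing $q$ at fixed noise thus alternates between the two kinds of liquid.

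Table~\ref{tab} evaluates Eq.~\eqref{lambda} at the noise used for the liquid in Ref.~\cite{dvm}. The dense flock follows a bisector for $q=5,6,7$, and $q=8$ lies in an overlap. The pinning strength $1-\lambda$ is not monotonic in $q$. The four values of $q$ whose attracting directions have $\lambda>0.97$ are the four for which Vicsek-like exponents were measured. Since those measurements were made at $\rho_0=6$, this comparison is only qualitative.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$q$&4&5&6&7&8&9&10&16\\ \hline
$\lambda$, axis&{\bf0.909}&1.022&1.067&1.047&{\bf0.994}&{\bf0.980}&{\bf0.982}&{\bf0.994}\\
$\lambda$, bisector&1.079&{\bf0.944}&{\bf0.941}&{\bf0.966}&{\bf0.993}&1.016&1.034&1.007\\ \hline
exponent in Ref.~\cite{dvm}&1.22&1.28&1.41&1.48&1.67&1.64&1.64&1.64\\ \hline
\end{tabular}
\caption{Multipliers from Eq.~\eqref{lambda} at $\eta=0.3$, with attracting directions in bold, and the published number fluctuation exponents.}
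\label{tab}
\end{table}

{\bf\textit{Stability of the ordered liquid.}}---A direction that attracts homogeneous states could still be unstable to spatial modulations. Let $\hat\rho$ and $\hat m_\perp$ be the Fourier modes of $\sum_nf_n$ and $\sum_nS_nf_n$ at wavevector $\bm k=(k_\parallel,k_\perp)$, with components taken along and across the flock. Linearizing Eq.~\eqref{dense} gives
\begin{equation}
\begin{pmatrix}\hat\rho\\ \hat m_\perp\end{pmatrix}_{t+1}
=\begin{pmatrix}a&Wb/m\\ c&Wd/m\end{pmatrix}
\begin{pmatrix}\hat\rho\\ \hat m_\perp\end{pmatrix}_{t},
\qquad W=\frac{2J_1(k)}k,
\label{lin}
\end{equation}
where, with $z_n=e^{-iv_0\bm k\cdot\bm e_n}$,
\begin{equation}
a=\langle z\rangle,\qquad b=\sum_nK_n'z_n,\qquad c=\langle Sz\rangle,\qquad d=\sum_nK_n'S_nz_n .
\end{equation}
These two modes determine all $q$ modes at the next step. For $|\mu|\geq1$ define
\begin{equation}
H(\bm k,\mu)=\frac1m\sum_nK_n'V_n,\qquad V_n=z_n(S_n+\zeta),\qquad\zeta=\frac c{\mu-a}.
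\end{equation}
If $|a|<1$, any eigenvalue with $|\mu|\geq1$ must satisfy $\mu=WH$. If $|a|=1$, as at $\bm k=0$, all occupied headings have the same $z_n$. Then $b=c=0$ and $|d|=\lambda m$, the density mode is decoupled and neutral, and we set $\zeta=0$.

\begin{theorem}
\label{thm2}
Let $q\geq3$ and $\lambda<1$. Assume one of the following:

(a) $\varphi_*$ is an axis and $\eta\in I_1$, with $v_0$ arbitrary;

(b) $\eta\leq1/2$ and $v_0\leq1/2$;

(c) $v_0\leq\min(1/2,\Gamma^{-2/3})$, with $\eta$ arbitrary.

\noindent Then there is $\Theta<1$ such that $|WH|\leq\Theta$ for all $\bm k$ and all $|\mu|\geq1$. Consequently every mode of Eq.~\eqref{lin} decays, apart from the neutral density modes with $|a|=1$.
\end{theorem}

The proof is a small-gain argument, as used in control theory~\cite{zames}, and it rests on the identities
\begin{equation}
\langle V\rangle=c+a\zeta=\mu\zeta,\qquad\langle|V|^2\rangle=\sigma^2+|\zeta|^2 .
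\label{ident}
\end{equation}
Split $V$ into its even and odd parts under $\psi\to-\psi$, which are orthogonal. The even part has mean square at least $|\langle V\rangle|^2\geq|\zeta|^2$. The odd part is $e^{-iv_0k_\parallel\cos\psi_n}O_n$, where
\begin{equation}
O_n=S_n\cos x_n-i\zeta\sin x_n,\qquad x_n=v_0k_\perp S_n,\qquad\text{and hence}\qquad\langle|O|^2\rangle\leq\sigma^2 .
\label{odd}
\end{equation}
Only the odd part contributes to $H$. Equation~\eqref{kernel} gives $K_n'=[\Lambda(\psi_n-w)-\Lambda(\psi_n+w)]/2w$. An angle in $[0,\pi]$ is at least as close to $w$ as to $-w$ on the circle, so $K_n'S_n\geq0$. Also $\sum_nK_n'S_n=\lambda m$. The Cauchy--Schwarz and triangle inequalities now give
\begin{equation}
|H|\leq\Gamma,\qquad|H|\leq\lambda\max_{n:\,K_n'\neq0}|O_n/S_n| .
\label{two}
\end{equation}
In case (a) only three headings are occupied. The odd functions $K'/K$ and $S$ are then proportional, so $\Gamma=\lambda$. Since $|W|\leq1$, this proves (a). Cases (b) and (c) are completed in Appendix~\ref{appA}.

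Case (b) contains the speed and the whole noise range of the $\eta$--$q$ phase diagram of Ref.~\cite{dvm}, for every $q$. Case (a) shows that a linearly stable liquid exists at arbitrarily small noise, even for $q=3$ and $4$.

{\bf\textit{Pinning of the order parameter.}}---We now return to the stochastic dynamics. The next result assumes neither molecular chaos nor a closure.

\begin{theorem}
\label{thm3}
Under the hypotheses of Theorem~\ref{thm2}, the following holds for Lebesgue-almost every $L>4$. Start Eq.~\eqref{rule} from independent uniform positions. Draw the headings independently from a fixed law whose mean vector is nonzero and has its direction in the basin of $\varphi_*$ under $F$. For every $\alpha>0$ there are $t_0,c_0>0$ such that, for all large $\rho_0$, with probability at least $1-e^{-c_0\rho_0}$,
\begin{equation}
\bigg|\frac1{\pi\rho_0}\sum_{\bm r_i^t\in B_{\bm r}}1-1\bigg|\leq\alpha,\qquad
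\bigg|\frac1{\pi\rho_0}\sum_{\bm r_i^t\in B_{\bm r}}e^{i\theta_i^t}-me^{i\varphi_*}\bigg|\leq\alpha
\label{pinned}
\end{equation}
simultaneously for all $\bm r$ and all $t_0\leq t\leq e^{c_0\rho_0}$.
\end{theorem}

The proof is in Appendix~\ref{appB}. The constants may depend on $L$, and the excluded sizes are those too nearly commensurate with the steps $v_0\bm e_n$. Averaging over $\bm r$ shows that the global order parameter also stays within $\alpha$ of $me^{i\varphi_*}$, with $m$ given by Eq.~\eqref{m}. For small $\alpha$ the exponential order of the lifetime is optimal: at each step, all particles choose the same heading with probability $e^{-O(\rho_0)}$, which violates Eq.~\eqref{pinned}.

As an example, take $q=6$, $\eta=0.3$, and $v_0=1/2$. Let $99\%$ of the particles start along $0^\circ$ and the rest along $60^\circ$. A sufficiently dense flock then turns to $30^\circ$ and stays there, although no particle ever moves in that direction. For $q=4$, Ref.~\cite{dvm} found at $\rho_0=6$ that an ordered start survives at $\eta=0.1$ but breaks into clusters at $\eta=0.2$. By Theorem~\ref{thm3}, such a breakup becomes exponentially rare with increasing density for every $\eta<1-2/\pi$.

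{\bf\textit{Structure factor \& number fluctuations.}}---Here we use the linear-noise approximation, that is, the leading order in $1/\rho_0$, under the hypotheses of Theorem~\ref{thm2}. Large distances are taken after large density. With Fourier modes normalized by $\sqrt N$, the random choice of headings adds $\sum_nz_n\chi_n$ and $\sum_nz_nS_n\chi_n$ to the two rows of Eq.~\eqref{lin}. The $\chi_n$ are white in time, with the multinomial covariance $K_n\delta_{nn'}-K_nK_{n'}$.

At frequency $\mu=e^{i\omega}$, eliminating $\hat\rho$ gives $(\mu-WH)\hat m_\perp=\sum_nV_n\chi_n$. By Eq.~\eqref{ident}, the right side has variance exactly $\sigma^2$. The transverse structure factor is therefore
\begin{equation}
\mathcal S_\perp(\bm k)=\int_{-\pi}^{\pi}\frac{d\omega}{2\pi}\,\frac{\sigma^2}{|e^{i\omega}-WH(\bm k,e^{i\omega})|^2}
\ \xrightarrow[\ \bm k\to0\ ]{}\ \frac{\sigma^2}{1-\lambda^2}.
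\end{equation}
The limit follows by dominated convergence, since $H\to\lambda$ for $\omega\neq0$ and $|WH|\leq\Theta$.

For the density at small $k$, the slow left eigenvector of Eq.~\eqref{lin} selects the combination $\hat\rho-iv_0k_\perp\lambda\hat m_\perp/(1-\lambda)$. Its eigenvalue is $a-v_0^2k_\perp^2\sigma^2\lambda/(1-\lambda)+O(k^3)$, whose modulus is $1-D_\parallel k_\parallel^2-D_\perp k_\perp^2+O(k^3)$ with
\begin{equation}
D_\parallel=\frac{v_0^2}2\big(\langle\cos^2\psi\rangle-m^2\big),\qquad
D_\perp=\frac{v_0^2\sigma^2}2\,\frac{1+\lambda}{1-\lambda}.
\label{D}
\end{equation}
To leading order this combination is driven by $-iv_0\sum_n[k_\parallel\cos\psi_n+k_\perp S_n/(1-\lambda)]\chi_n$. The variance of this noise is $2D_\parallel k_\parallel^2+2D_\perp k_\perp^2/(1-\lambda^2)$. Dividing by twice the decay rate yields
\begin{equation}
\mathcal S_\rho(\bm k)=1+\frac{\lambda^2}{1-\lambda^2}\,\frac{D_\perp k_\perp^2}{D_\parallel k_\parallel^2+D_\perp k_\perp^2}+o(1),\qquad\bm k\to0 .
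\label{Srho}
\end{equation}
The limit depends on the direction of $\bm k$. This is the familiar signature of power-law correlations in anisotropic systems with a conserved density~\cite{garrido,grinstein}.

The function $\mathcal S_\rho$ is also bounded. Indeed, $(\mu-a)\hat\rho=Wb\hat m_\perp/m+\sum_nz_n\chi_n$, where $|b|^2\leq\mathcal I(1-|a|^2)$ and the noise has variance $1-|a|^2$. The frequency average of $|\mu-a|^{-2}$ is $(1-|a|^2)^{-1}$, so $\mathcal S_\rho^{1/2}\leq1+\Gamma/(1-\Theta)$. For the number $\mathcal N$ of particles in a large disc, the ratio of variance to mean is thus the angular average of Eq.~\eqref{Srho}:
\begin{equation}
\frac{\operatorname{Var}\mathcal N}{\overline{\mathcal N}}\to1+\frac{\lambda^2}{1-\lambda^2}\,\frac{\sqrt{D_\perp}}{\sqrt{D_\parallel}+\sqrt{D_\perp}} .
\label{fano}
\end{equation}
At this order the asymptotic exponent is $1$ for every finite $q$, and only the amplitude varies. At $\eta=l/q$, Eq.~\eqref{lambda} gives $1-\lambda\simeq\pi^2/6q^2$ for large $q$, so the amplitude grows like $q^2$. This supports reading the exponents in Table~\ref{tab} as crossover values. The algebraic decay of $1-\lambda$ contrasts with the faster-than-exponential decay of the mean-field pinning in the active clock model~\cite{solon2022}.

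\section{Discussion}
\label{discussion}

The dense liquid of the DVM is a sequence of $q-1$ pinned states, in which axis and bisector flocks alternate as $q\eta$ grows. This replaces the monotonic crossover suggested by Ref.~\cite{dvm}. It also shows that pinning to the allowed headings, as in Ref.~\cite{solon2022}, is not a general consequence of discretizing them. In the range of Theorem~\ref{thm2}, both kinds of flock are stable at every wavelength and exponentially long-lived in the particle model.

The results also constrain the origin of the cluster phase. At high density it cannot come from a missing or linearly unstable liquid. Nor is transverse transport absent. In the first window $K_{\pm1}=s/8$, and Eqs.~\eqref{lambda} and \eqref{D} give
\begin{equation}
D_\perp\to\frac{6v_0^2\,q\eta}{4-3q\eta}\qquad(q\to\infty\text{ at fixed }q\eta<4/3).
\end{equation}
Transverse spreading is therefore slow only when $q\eta$ is small. This is consistent with the merging of clusters reported at $(q,\eta)=(10,0.1)$ and $(6,0.2)$~\cite{dvm}, although it does not derive that boundary.

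Our theorems concern high density, and Theorem~\ref{thm3} keeps $L$ fixed. They do not establish long-range order in infinite volume, where rare droplets are expected to destroy a pinned flock eventually~\cite{benvegnen,granek}. They also do not address the band patterns of the coexistence region or the outcome of a disordered start. At moderate density, fluctuations should weaken the pinning~\cite{solon2022} and shift the windows. A direct test would be a noise sweep at $q=6$ and large $\rho_0$. Equation~\eqref{windows} predicts a turn by $30^\circ$ near $\eta=0.231$ on the way up, and a return near $\eta=0.212$ on the way down.

\appendix
\section{Stability at all wavevectors}
\label{appA}

We prove cases (b) and (c) of Theorem~\ref{thm2}, so $v_0\leq1/2$. Three standard facts about $W$ are needed~\cite{watson}. Up to its first zero $k\simeq3.83$, the product formula for $J_1$ gives $0\leq W\leq e^{-k^2/8}$. Beyond this zero, $|W|<0.133$. For all $k$, $|W|\leq1.7k^{-3/2}$. The last two hold because the successive maxima of $|W|$ and of $\sqrt k\,|J_1|$ decrease, the first relevant ones being $0.1323$ and $0.825$.

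Put $\kappa=v_0k_\perp$ and $X=\max_{K_n>0}|x_n|$. Then $X\leq|\kappa|\leq k/2$.

{\it Long waves, $X\leq2$.} Write $O_n/S_n=\cos x_n-Y\sinc x_n$ with $Y=i\kappa\zeta$. Let
\begin{equation}
d_0=\langle S^2\cos x\rangle/\sigma^2,\qquad p_0=\langle S^2\sinc x\rangle/\sigma^2>0 .
\end{equation}
Equation~\eqref{odd} implies $|\langle SO\rangle|\leq\sigma^2$, that is, $|d_0-Yp_0|\leq1$. Therefore
\begin{equation}
|O_n/S_n|\leq\max\Big\{\cos x_n+\frac{1-d_0}{p_0}\sinc x_n,\ \frac{1+d_0}{p_0}\sinc x_n-\cos x_n\Big\}.
\end{equation}
The identities $1-\cos x=x\tan(x/2)\sinc x$ and $1+\cos x=x\cot(x/2)\sinc x$ give $(1-d_0)/p_0\leq X\tan(X/2)$ and $(1+d_0)/p_0\leq2$. Since $2-\cos x_n\leq1+X^2/2$, both entries are at most $1+X\tan(X/2)$. Using $\tan x\leq x+x^3$ on $[0,1]$, we obtain from Eq.~\eqref{two}
\begin{equation}
|H|\leq\lambda\big(1+X^2/2+X^4/8\big)\leq\lambda\min\big(e^{k^2/8},5\big).
\end{equation}
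Hence $|WH|\leq\lambda$ on both sides of the first zero of $W$.

{\it Short waves, $X>2$.} Now $k>2/v_0\geq4$. In case (c), $|WH|\leq1.7\,\Gamma(v_0/2)^{3/2}<0.61$, and we are done. In case (b), $|W|<0.133$, so a bound $|H|\leq7.4$ suffices.

If $q=3$ or $s\leq1$, only three headings are occupied and $\Gamma=\lambda$. Let then $q\geq4$ and $s>1$. Denote by $\Lambda_n$ the larger of the two values $\Lambda(\psi_n\pm w)$. Then $|K_n'|\leq\Lambda_n/2w$. Since $\Lambda$ has slope at most $1/2h$ and $w>h$, also $K_n\geq h\Lambda_n^2/2w$. At most four $K_n'$ are nonzero, so $\mathcal I\leq2/(wh)$.

The outgoing angle is $\psi=\xi+e$, where the rounding error $e$ has conditional mean zero and conditional variance at most $h^2$. Hence $\sigma^2\leq w^2/3+h^2$ and $m\geq\sinc w-h^2/2$. Since $w\leq\pi/2$,
\begin{equation}
\Gamma^2\leq\frac{2s/3+2/s}{(2/\pi-h^2/2)^2},\qquad h\leq\min\Big(\frac\pi4,\frac\pi{2s}\Big).
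\end{equation}
This is below $30$ for $1<s\leq4$, and below $54<7.4^2$ for $4\leq s\leq25$. For $s>25$ it is below $1.7s$. If in addition $|\kappa|\geq s^{1/3}$, then $k^3\geq8s$ and $|WH|^2\leq1.7^3/8<0.62$.

It remains to treat $s>25$ and $|\kappa|<s^{1/3}$. Here $h<0.063\sin w$ and $|\kappa|h<0.184$. Occupied headings have $|S_n|\leq\sin w+2h$, so $X>2$ implies $|\kappa|\sin w>\pi/2$. Inserting a factor $\cos\xi\leq1$ in the integrand gives
\begin{equation}
\frac1w\int_0^w\sin^2(\kappa\sin\xi)\,d\xi\geq\frac{\sin w}{2w}\big[1-\sinc(2\kappa\sin w)\big]\geq\frac1\pi\Big(1-\frac1{2\pi}\Big)>0.517^2 .
\end{equation}
Rounding changes the root mean square by at most $|\kappa|h$, so $\langle\sin^2x\rangle^{1/2}>0.33$. Equation~\eqref{odd} then gives $|\zeta|\leq2\sigma/0.33$. The mean of $\sin^2\xi$ is $(1-\sinc2w)/2\leq(\sin^2w)/2$, so $\sigma\leq(\sin w)/\sqrt2+h<0.78\sin w$. Finally, $K_n'\neq0$ requires $|S_n|\geq\sin w-2h>0.87\sin w$. For these headings $|O_n/S_n|\leq1+|\zeta/S_n|<6.5$, and Eq.~\eqref{two} completes the proof.\hfill$\square$

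\section{Lifetime of the pinned flock}
\label{appB}

We prove Theorem~\ref{thm3}. The particle density is rough at small scales, and transport by finitely many steps does not smooth it uniformly. We therefore control it only on the sets that the interaction probes.

Angles are measured from $\varphi_*$. For a measure $\Omega$ on the torus, let $\|\Omega\|$ be its total variation, and put
\begin{equation}
|\Omega|_*=\sup_{\bm r,\bm r'}|\Omega(B_{\bm r}\cap B_{\bm r'})| .
\end{equation}
A product of two measures means their convolution, so $|\Omega\Omega'|_*\leq\|\Omega\|\,|\Omega'|_*$. A function times a measure means the ordinary product. Define
\begin{equation}
\nu_t=\rho_0^{-1}\sum_i\delta_{\bm r_i^t},\qquad M_t=\rho_0^{-1}\sum_ie^{i\theta_i^t}\delta_{\bm r_i^t},\qquad J_t=\operatorname{Im}M_t .
\end{equation}
Then $\|\nu_t\|=L^2$ and $\varphi_t(\bm r)=\arg M_t(B_{\bm r})$. The part of $\nu_t$ that chooses heading $n$ is $K_n(\varphi_t)\nu_t+\chi_{t,n}$, which defines the sampling error $\chi_{t,n}$. With $\Delta_n$ the unit mass at $v_0\bm e_n$, the exact dynamics is
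\begin{equation}
\nu_{t+1}=\sum_n\Delta_n[K_n(\varphi_t)\nu_t+\chi_{t,n}],\qquad
M_{t+1}=\sum_ne^{i\psi_n}\Delta_n[K_n(\varphi_t)\nu_t+\chi_{t,n}].
\label{exact}
\end{equation}
We will choose a large integer $T$, set
\begin{equation}
\varepsilon=T^{-11/20},\qquad\vartheta=\varepsilon\sqrt T=T^{-1/20},
\end{equation}
and then choose a small $\delta\leq\varepsilon\vartheta/T$. Constants $C$ do not depend on $T$, $\delta$, $t$, or $\rho_0$.

{\it Step 1: sampling errors.} Given the past, $\rho_0\chi_{t,n}(A)$ is a sum of at most $N$ independent centered Bernoulli variables, for any set $A$. An arrangement of $N$ unit circles has $O(N^2)$ cells, so the sets $B_{\bm r}\cap B_{\bm r'}$ select at most $CN^4$ different subsets of particles. Hoeffding's inequality~\cite{hoeffding} gives
\begin{equation}
\operatorname{Prob}(|\chi_{t,n}|_*>\delta)\leq CN^4e^{-2\delta^2\rho_0/L^2}.
\end{equation}
Let $m_0$ be the initial mean vector. By the Vapnik--Chervonenkis inequality~\cite{vc} for the same sets, $|\nu_0-d\bm r|_*$ and $|M_0-m_0\,d\bm r|_*$ also exceed $\delta$ with probability exponentially small in $\rho_0$. A union bound shows that, for some $c_0>0$ and all large $\rho_0$, all these errors are at most $\delta$ up to time $e^{c_0\rho_0}$, with probability at least $1-e^{-c_0\rho_0}$. We work on this event, and the rest of the proof is deterministic.

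{\it Step 2: mixing.} Put
\begin{equation}
P=\sum_nK_n\Delta_n,\quad P'=\sum_nK_n'\Delta_n,\quad Q=\sum_nS_nK_n\Delta_n,\quad Q'=\sum_nS_nK_n'\Delta_n .
\end{equation}
The measure $P^jP'$ is the law of the sum of $j+1$ independent steps, weighted by the value of $K'/K$ on the first step. By exchangeability, this weight can be replaced by its average over all the steps. That average has mean zero and variance $\mathcal I/(j+1)$. The same argument applies to $Q$ with the weight $S$. Hence
\begin{equation}
\|P^jP'\|+\|P^jQ\|\leq C(j+1)^{-1/2}.
\label{tv}
\end{equation}

We also claim that, for almost every $L$,
\begin{equation}
|P^j-L^{-2}d\bm r|_*\leq C(j+1)^{-1/10}.
\label{disc}
\end{equation}
The argument is the usual Fourier one for random walks on a torus~\cite{prescott}. Since $\lambda<1$ requires $s>1$ for a bisector, at least three headings are occupied. They are not collinear. For each $\bm p\in\mathbb Z^2\setminus\{0\}$, two of them therefore satisfy $|\bm p\cdot(\bm e_n-\bm e_{n'})|\geq|\bm p|/C$. In a bounded interval, the values of $v_0/L$ for which $(v_0/L)\,\bm p\cdot(\bm e_n-\bm e_{n'})$ lies within $|\bm p|^{-3}$ of an integer have measure $O(|\bm p|^{-3})$. This is summable. Since $1-|a|^2=\sum_{n,n'}K_nK_{n'}[1-\cos(v_0\bm k\cdot(\bm e_n-\bm e_{n'}))]$, the Borel--Cantelli lemma gives, for almost every $L$,
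\begin{equation}
|a(2\pi\bm p/L)|\leq1-|\bm p|^{-6}/C\qquad\text{for all }\bm p\neq0 .
\end{equation}
In particular $|a|^j\leq C|\bm p|^6/j$. Since $L>4$, the set $B_{\bm r}\cap B_{\bm r'}$ is convex. Its indicator lies between two functions smoothed at a scale $\ell$, whose integrals differ by $O(\ell)$ and whose Fourier coefficients are $O((\ell|\bm p|)^{-9})$. The left side of Eq.~\eqref{disc} is thus at most $C\ell+C\ell^{-9}j^{-1}\sum_{\bm p}|\bm p|^{-3}$. Taking $\ell=j^{-1/10}$ proves the claim.

Let $\Omega_0=Q'$ and $\Omega_j=QP^{j-1}P'$ for $j\geq1$. The measure $Q$ has zero total mass. Splitting the powers of $P$ into two or three nearly equal blocks, we obtain from Eqs.~\eqref{tv} and \eqref{disc}
\begin{equation}
|QP^T|_*\leq CT^{-3/5}=C\varepsilon\vartheta,\qquad\|\Omega_j\|\leq\frac C{j+1},\qquad|\Omega_j|_*\leq\frac C{(j+1)^{11/10}} .
\label{blocks}
\end{equation}

{\it Step 3: linear response.} Put $G_j(\bm r)=\Omega_j(B_{\bm r})/\pi m$. By Eq.~\eqref{blocks}, $G$ belongs to the convolution algebra of integrable functions of $j\geq0$ and $\bm r$. The characters of this algebra are the transforms at a torus wavevector $\bm k$ and a point $1/\mu$ of the closed unit disc. Summing a geometric series gives
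\begin{equation}
\sum_{j\geq0}\mu^{-j-1}\hat G_j(\bm k)=WH(\bm k,\mu)/\mu ,
\end{equation}
which has modulus at most $\Theta<1$ by Theorem~\ref{thm2}. By the Wiener--Gelfand theorem~\cite{rudin}, an element of a commutative unital Banach algebra is invertible if no character vanishes on it. We adjoin a unit and apply this to the identity minus the delayed kernel. For bounded functions that vanish at negative times, it follows that
\begin{equation}
\varphi_t=\sum_{j\geq0}G_j*\varphi_{t-1-j}+E_t\quad(t\leq\tau)
\qquad\Longrightarrow\qquad
\sup_{t\leq\tau,\,\bm r}|\varphi_t|\leq C\sup_{t\leq\tau,\,\bm r}|E_t| ,
\label{resolvent}
\end{equation}
with $C$ independent of $\tau$.

{\it Step 4: approach to $\varphi_*$.} Define $m_{t+1}=Z(\arg m_t)$. These vectors stay away from zero by Eq.~\eqref{Z}. Let $\epsilon_t=|\nu_t-d\bm r|_*+|M_t-m_t\,d\bm r|_*$. Since the $K_n$ are Lipschitz, Eq.~\eqref{exact} gives $\epsilon_{t+1}\leq C(\epsilon_t+\delta)$. By hypothesis $\arg m_t\to0$. We can therefore choose a time $t_1$, and then $\delta$, such that $|\varphi_t|\leq\varepsilon\vartheta$ everywhere for $t_1\leq t\leq t_1+2T+1$. We move the origin of time to $t_1$, and set $\varphi_t=0$ for $t<0$ in Eq.~\eqref{resolvent}. Then $|E_t|\leq C\varepsilon\vartheta$ for $t\leq2T+1$.

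{\it Step 5: induction.} Suppose that $|\varphi_t|\leq\varepsilon$ everywhere for $0\leq t\leq\tau$, where $\tau\geq2T+1$. We prove the same bound at time $\tau+1$. In equations between measures, $O(\cdot)$ refers to total variation, and $\mathsf n$ stands for accumulated sampling errors, with $|\mathsf n|_*\leq CT\delta\leq C\varepsilon\vartheta$.

Insert $K_n(\varphi)=K_n+K_n'\varphi+O(\varphi^2)$ in Eq.~\eqref{exact} and iterate $T$ times. For $T\leq t\leq\tau$,
\begin{align}
\nu_t&=P^T\nu_{t-T}+\sum_{j=1}^TP^{j-1}\big[P'(\varphi_{t-j}\nu_{t-j})+O(\varepsilon^2)\big]+\mathsf n,\label{nu}\\
J_{t+1}&=QP^T\nu_{t-T}+\sum_{j=0}^T\Omega_j(\varphi_{t-j}\nu_{t-j})+O(\varepsilon\vartheta)+\mathsf n .\label{J}
\end{align}
The remainder in Eq.~\eqref{J} uses $\varepsilon^2\sum_{j<T}\|QP^j\|\leq C\varepsilon\vartheta$. Equations~\eqref{tv}, \eqref{disc}, and \eqref{nu} split the density into a uniform, a free, and a driven part:
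\begin{equation}
\nu_t=d\bm r+\nu_t^{\rm f}+\nu_t^{\rm d},\qquad|\nu_t^{\rm f}|_*\leq C\vartheta^2,\qquad\|\nu_t^{\rm d}\|\leq C\vartheta,\qquad\|\nu_t^{\rm f}\|\leq C .
\label{split}
\end{equation}
Here $\nu_t^{\rm d}$ is the sum over $j$ in Eq.~\eqref{nu}, and the last bound follows from $\|\nu_t\|=L^2$. Equations~\eqref{tv}, \eqref{blocks}, and \eqref{J} give
\begin{equation}
|J_{t+1}|_*\leq C\varepsilon,\qquad J_{t+1}=\tilde J_{t+1}+\mathsf n,\qquad\|\tilde J_{t+1}\|\leq C(T^{-1/2}+\varepsilon\ln T)\leq CT^{-1/2}.
\label{Jsplit}
\end{equation}
By Eqs.~\eqref{exact} and \eqref{split}, $\operatorname{Re}M_{t+1}(B_{\bm r})=\pi m+O(\vartheta)$. Consequently,
\begin{equation}
\varphi_{t+1}(\bm r)=J_{t+1}(B_{\bm r})/\pi m+O(\varepsilon\vartheta).
\label{angle}
\end{equation}

The key estimate is that, for $T+1\leq t\leq\tau$ and all $\bm r$,
\begin{equation}
\bigg|\int_{B_{\bm r}}\varphi_t\,d\nu_t-\int_{B_{\bm r}}\varphi_t\,d\bm r'\bigg|\leq C\varepsilon\vartheta .
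\label{key}
\end{equation}
The driven part contributes at most $\varepsilon\|\nu_t^{\rm d}\|$. For the free part, use Eqs.~\eqref{Jsplit} and \eqref{angle} to replace $\varphi_t(\bm r')$ by $\tilde J_t(B_{\bm r'})/\pi m$, at a cost $C\varepsilon\vartheta\|\nu_t^{\rm f}\|$. Exchanging the integrals then gives
\begin{equation}
\bigg|\int_{B_{\bm r}}\tilde J_t(B_{\bm r'})\,\nu_t^{\rm f}(d\bm r')\bigg|
=\bigg|\int\nu_t^{\rm f}(B_{\bm r}\cap B_{\bm r''})\,\tilde J_t(d\bm r'')\bigg|
\leq C\vartheta^2T^{-1/2}=C\varepsilon\vartheta ,
\end{equation}
which proves Eq.~\eqref{key}.

Now let $2T+1\leq t\leq\tau$, and evaluate Eq.~\eqref{J} on a disc. By Eq.~\eqref{key}, replacing each $\nu_{t-j}$ in the sum by Lebesgue measure costs at most $C\varepsilon\vartheta\sum_{j\leq T}\|\Omega_j\|\leq C\varepsilon\vartheta\ln T$. Extending the sum to $j>T$ costs $C\varepsilon T^{-1/10}$. The first term is $O(\varepsilon\vartheta)$ by Eq.~\eqref{blocks}. With Eq.~\eqref{angle}, this shows $|E_{t+1}|\leq C\varepsilon\vartheta\ln T$. Equation~\eqref{resolvent} then yields
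\begin{equation}
|\varphi_{\tau+1}|\leq C\varepsilon\,T^{-1/20}\ln T<\varepsilon
\end{equation}
for large $T$, and the induction is complete.

Equations~\eqref{split} and \eqref{Jsplit} therefore hold as long as the bounds of Step 1 do. They give $\nu_t(B_{\bm r})=\pi+O(\vartheta)$ and $M_t(B_{\bm r})=\pi m+O(\vartheta)$ for $t>T$. Taking $T$ large in terms of $\alpha$ proves Eq.~\eqref{pinned}, with $t_0=t_1+T+1$.\hfill$\square$

\end{document}
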